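# Turán's bound holds for flag spheres up to dimension seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp upper bound for the number of edges of a flag homology sphere of dimension six, and of a flag homology manifold of dimension seven, for every number of vertices. In these dimensions this confirms the edge case of conjectures of Nevo–Petersen and Lutz–Nevo. The proof uses new linear inequalities for the top γ-coefficients of links, valid in all dimensions.

*2020 Mathematics Subject Classification:* 05E45, 05C35, 20F55.
*Key phrases:* flag complex, γ-polynomial, upper bound theorem, Turán's theorem, right-angled Coxeter group.

---

The face numbers of a flag sphere $X$ of dimension $d-1$ are encoded by Gal's γ-polynomial [G], defined by
$$\sum_{\sigma\in X}s^{\#\sigma}=\sum_{k=0}^{m}\gamma_k\,(s+s^2)^k(1+2s)^{d-2k},\qquad m=\lfloor d/2\rfloor .$$
If this polynomial had only real roots, it would satisfy Newton's inequalities. Gal proved that the roots are real up to dimension four. In dimension five he found spheres violating the second Newton inequality, $\gamma_2^2\ge3\gamma_1\gamma_3$.

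Does the first one survive? It reads
$$\gamma_2\le\frac{m-1}{2m}\,\gamma_1^2. \tag{T}$$
This is Turán's bound for an $m$-partite graph with $\gamma_1$ vertices and $\gamma_2$ edges. It says that joins of polygons, suspended if $d$ is odd, have the most edges among flag spheres.

Inequality (T) is part of a conjecture of Nevo and Petersen [NP]. For odd-dimensional spheres, Lutz and Nevo [LN] also conjectured the extremal complex. The inequality was established

* up to dimension four by Gal [G];
* in dimension five by Zheng [Z];
* in each odd dimension, for sufficiently many vertices, by Adamaszek and Hladký [AH].

We prove (T) in dimensions six and seven with no restriction on the number of vertices. We also determine the extremal seven-dimensional complexes with at least 20 vertices. We do not settle (T) in higher dimensions, nor the corresponding bounds for the other face numbers.

The paper is organized as follows. Sections 1.1–1.3 contain notation, an identity for $\gamma_2$ and a fact about roots. In Sections 2.1–2.3 we prove a vanishing theorem for the mod 2 homology of right-angled Coxeter groups. In Section 2.4 we turn it into inequalities for links. Section 3.1 states the main theorem and reduces it to dimension six, which is treated in Section 3.2. Section 3.3 describes the extremal complexes and the obstacle in higher dimensions.

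## 1. Preliminaries

### 1.1 Flag spheres

Throughout, $\mathbb F=\mathbb F_2$, and all simplicial complexes are finite and contain the empty face. A complex is *flag* if every clique of its graph is a face. Links in a flag complex are full subcomplexes. We write $K-T$ for the full subcomplex of $K$ on the vertices outside $T$.

**Definition 1.1.1.** A *generalized homology sphere* $\mathrm{GHS}^{d-1}$ is a complex in which the link of every face $\sigma$, including $\emptyset$, has the $\mathbb F$-homology of a sphere of dimension $d-1-\#\sigma$ and has that dimension. A *homology $(d-1)$-manifold* is a connected complex whose vertex links are $\mathrm{GHS}^{d-2}$.

Triangulated spheres and integral generalized homology spheres are GHS. If $X$ has $n$ vertices and $f_1$ edges, then
$$\gamma_1=n-2d,\qquad \gamma_2=f_1-(2d-3)n+2d(d-2).$$
For homology manifolds we take these formulas as definitions. Put
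$$P(X)=\gamma_1^2-2\gamma_2 .$$
Then (T) says that $P(X)\ge\gamma_1^2/m$.

For a face $\sigma$ of a $\mathrm{GHS}^{d-1}$, denote the top γ-coefficient of its link by
$$\tau(\sigma)=\gamma_{\lfloor(d-\#\sigma)/2\rfloor}(\mathrm{Lk}_\sigma).$$
The derivative of $f_X(s)=\sum_\sigma s^{\#\sigma}$ is $\sum_v f_{\mathrm{Lk}_v}(s)$. Evaluating at $s=-1/2$, as in [G, Section 2.2], gives
$$2\tau(\sigma)=\sum_{z\in\mathrm{Lk}_\sigma}\tau(\sigma\cup z)\qquad\text{if } d-\#\sigma\text{ is odd.}\tag{1.1.2}$$
Here and below, $z\in\mathrm{Lk}_\sigma$ ranges over vertices.

### 1.2 The non-neighbours of a vertex

Let $X$ be a flag GHS or a flag homology manifold. For a vertex $v$, let $U_v$ be the full subcomplex on the vertices distinct from $v$ and not adjacent to $v$.

**Lemma 1.2.1.** *$U_v$ is nonempty and connected.*

*Proof:* This is clear in dimensions zero and one. In higher dimensions use induction. For $z\in\mathrm{Lk}_v$ the complex $U_v\cap\mathrm{Lk}_z$ is nonempty and connected. For an edge $zz'$ of $\mathrm{Lk}_v$ the complex $U_v\cap\mathrm{Lk}_{zz'}$ is nonempty. Since $\mathrm{Lk}_v$ is connected, all vertices of $U_v$ with a neighbour in $\mathrm{Lk}_v$ lie in one component of $U_v$. As $X$ is connected, there is no other component. □

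Put $\delta_v=\gamma_1(X)-\gamma_1(\mathrm{Lk}_v)$. Then $U_v$ has $\delta_v+1$ vertices. Write its number of edges as $\delta_v+J_v$. By the lemma, $\delta_v\ge0$ and $J_v\ge0$. In particular $\gamma_1\ge 0$, by induction on the dimension.

**Proposition 1.2.2.** *For every vertex $v$,*
$$P(X)=P(\mathrm{Lk}_v)+\delta_v^2+2\Big(J_v+\sum_{w\in U_v}(\delta_w-\delta_v)\Big).$$

*Proof:* The edges outside $\mathrm{Lk}_v$ are those containing $v$ and those meeting $U_v$. Their number is
$$\deg v+\sum_{w\in U_v}\deg w-(\delta_v+J_v).$$
Substituting $\deg w=\gamma_1(\mathrm{Lk}_w)+2d-2$ into the formula for $\gamma_2$ gives
$$\gamma_2(X)-\gamma_2(\mathrm{Lk}_v)=\sum_{w\in U_v}\gamma_1(\mathrm{Lk}_w)-\gamma_1(\mathrm{Lk}_v)-J_v .$$
With $g=\gamma_1(\mathrm{Lk}_v)$, the right side equals $\delta_vg-\sum_{w\in U_v}(\delta_w-\delta_v)-J_v$. It remains to use $\gamma_1(X)^2-g^2=\delta_v^2+2\delta_vg$. □

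**Corollary 1.2.3.** *If $v$ minimizes $\delta_v$, then $P(X)\ge P(\mathrm{Lk}_v)+\delta_v^2$. Consequently, for $m\ge2$, inequality (T) for flag $\mathrm{GHS}^{2m-2}$ implies (T) for flag homology $(2m-1)$-manifolds.*

*Proof:* The first claim is immediate. For the second, use $g^2/(m-1)+\delta^2\ge(g+\delta)^2/m$. □

This is the analogue of the maximum degree proof of Turán's theorem. It does not suffice for even-dimensional spheres, because passing to a vertex link then leaves $m$ unchanged.

### 1.3 Roots

For a flag $\mathrm{GHS}^{d-1}$ with $m\geq 1$, write
$$Q_X(z)=\sum_{k=0}^m(-1)^k\gamma_kz^{m-k}=\prod_{i=1}^m(z-\beta_i).$$

**Lemma 1.3.1.** *Among the $\beta_i$ with the largest real part there is a real one.*

*Proof:* The h-polynomial of $X$ is $(1+t)^{d-2m}\prod_i((1+t)^2+\beta_it)$. The roots of the $i$-th quadratic factor are $-z_i^{\pm1}$, where $z_i+z_i^{-1}=\beta_i+2$. Let $1/R\le1$ be the smallest modulus of a root.

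If $R=1$, then all $|z_i|=1$, so all $\beta_i$ are real. Suppose $R>1$. By [G, Proposition 3.1.4(1)], whose proof uses only flagness, $-1/R$ is a root. Hence some $\beta_j+2$ equals $R+R^{-1}$. For every $i$,
$$\operatorname{Re}\beta_i+2\le|z_i|+|z_i|^{-1}\le R+R^{-1}.\qquad□$$

For $m=2$ both roots are therefore real, which is Gal's proof of (T) in dimensions three and four. Corollary 1.2.3 then gives (T) in dimension five. For $m=1$ it is trivial.

The next lemma adapts Fisher's argument for counting triangles in graphs [F].

**Lemma 1.3.2.** *Let $X$ be a flag GHS of dimension five or six.*

1. *If $3\gamma_2>\gamma_1^2$, then $\gamma_3\ge(\gamma_1/3)^3$.*
2. *If $3\gamma_2\le\gamma_1^2$, put $B=\big(\gamma_1+\sqrt{\gamma_1^2-3\gamma_2}\,\big)/3$ and $y=\gamma_1-2B$. Then $P(X)=2B^2+y^2$ and $\gamma_3\ge B^2y$.*

*Proof:* (1) Here $Q_X'>0$ on $\mathbb R$, so $Q_X$ has exactly one real root. By Lemma 1.3.1 this root is at least $x=\gamma_1/3$. Thus $Q_X(x)\le0$, that is, $\gamma_3\ge x(\gamma_2-2x^2)\ge x^3$.

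(2) We have $y\le B$ and $\gamma_2=B^2+2By$. This gives the formula for $P$, and
$$Q_X(z)=(z-B)^2(z-y)+B^2y-\gamma_3 .$$
If $\gamma_3<B^2y$, then $Q_X$ has exactly one real root $\beta$, and $\beta<y$. The other two roots have real part $(\gamma_1-\beta)/2>B>\beta$, contradicting Lemma 1.3.1. □

## 2. The top coefficient

We follow the vertex removal method of Davis and Okun [DO], with coefficients in a skew field of characteristic two. Such coefficients were proposed for this problem by Avramidi, Okun and Schreve [AOS]. The required vanishing is a mod 2 form of the Singer conjecture for right-angled Coxeter groups. It is left open in [AOS], so we prove it here. Squaring in characteristic two plays a similar role in the work of Papadakis and Petrotou [PP].

### 2.1 The skew field

Let $X$ be a flag complex with vertex set $S$. Its right-angled Coxeter group is
$$W=\langle S\mid s^2=1\ (s\in S),\ \ st=ts\ (\{s,t\}\in X)\rangle.$$
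Let $G$ be the kernel of $W\to(\mathbb Z/2)^S$.

**Lemma 2.1.1.** *There is a series $1=G_0\le\dots\le G_n=G$ of normal subgroups of $G$ with free successive quotients.*

*Proof:* Order $S=\{s_1,\dots,s_n\}$ and let $W_i=\langle s_1,\dots,s_i\rangle$. Let $G_{n-i}$ be the intersection of $G$ with the kernel of the retraction $W\to W_i$. The successive quotients embed in the groups $G\cap\ker(W_i\to W_{i-1})$.

Write $W_i=W_{i-1}*_{W'}(W'\times\langle s_i\rangle)$, where $W'$ is generated by the earlier neighbours of $s_i$. The kernel of $W_i\to W_{i-1}$ meets each vertex group of the Bass–Serre tree either trivially or in a conjugate of $\langle s_i\rangle$. Its intersection with $G$ therefore acts freely on the tree. □

Call a ring homomorphism $R\to R'$ *stably flat* if $R'\otimes_RR'=R'$ and $\operatorname{Tor}^R_i(R',R')=0$ for $i>0$. In that case $\operatorname{Tor}^R$ and $\operatorname{Tor}^{R'}$ agree on $R'$-modules, so stably flat maps are closed under composition.

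We use two known facts about a crossed product $R=E*\Phi$ of a skew field with a free group.

* **(a)** $R$ is a free ideal ring, hence hereditary. It has a universal field of fractions, which is the universal localization at all full matrices [C]. A universal localization $R'$ satisfies $R'\otimes_RR'=R'$ and $\operatorname{Tor}_1^R(R',R')=0$ ([BD]; [Sc, Chapter 4]). Thus the map from $R$ to its universal field of fractions is stably flat.
* **(b)** For any bi-invariant order on $\Phi$, the universal field of fractions is the skew field generated by $R$ in the Malcev–Neumann series field $E(\!(\Phi)\!)$ ([H], [L]; see [Sa, Chapter 6] for crossed products).

**Proposition 2.1.2.** *There is a skew field $D\supset\mathbb FG$ such that*

1. *inversion in $G$ extends to an anti-automorphism of $D$;*
2. *$\operatorname{Tor}_i^{\mathbb FH}(D,D)=0$ for every subgroup $H\le G$ and every $i>0$.*

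*Proof:* Start with $D_0=\mathbb F$. Suppose that $D_i$ is a skew field generated by $\mathbb FG_i$, to which inversion and conjugation by $G$ extend. These extensions are unique. Form the crossed product
$$D_i*(G_{i+1}/G_i)=D_i\otimes_{\mathbb FG_i}\mathbb FG_{i+1},$$
and let $D_{i+1}$ be its universal field of fractions. Inversion and conjugation extend to the crossed product, and then to $D_{i+1}$ by universality. Put $D=D_n$. This proves (1).

For (2), let $H_i=H\cap G_i$, and let $E_i\subset D_i$ be the skew field generated by $\mathbb FH_i$. We show by induction that $\mathbb FH_i\to E_i$ is stably flat.

The ring generated by $E_i$ and $H_{i+1}$ is
$$R=E_i*(H_{i+1}/H_i)=E_i\otimes_{\mathbb FH_i}\mathbb FH_{i+1}.$$
It is free as a left $E_i$-module. By the inductive hypothesis,
$$\operatorname{Tor}^{\mathbb FH_{i+1}}_*(R,R)=\operatorname{Tor}^{\mathbb FH_i}_*(E_i,R)$$
is $R$, concentrated in degree zero. So $\mathbb FH_{i+1}\to R$ is stably flat.

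Next, $E_i(\!(H_{i+1}/H_i)\!)$ is a skew subfield of $D_i(\!(G_{i+1}/G_i)\!)$. By (b), $E_{i+1}$ is the universal field of fractions of $R$. By (a), $R\to E_{i+1}$ is stably flat, which completes the induction.

Finally, $D$ is free over $E_n$ on both sides, so (2) follows. □

### 2.2 Vanishing

**Theorem 2.2.1.** *Let $H\le G$ be the fundamental group of a closed aspherical triangulated $\mathbb F$-homology $d$-manifold. Then $H_j(H;D)=0$ for $j\ne d/2$.*

*Proof:* We use the anti-automorphism of $D$ to pass between left and right modules. Since $D$ is a skew field, $H_j(H;D)$ and $H^j(H;D)$ have the same dimension. By Poincaré duality, it suffices to prove $H^j(H;D)=0$ for $2j<d$. Suppose that $j$ is the least index for which this fails.

Let $A=D\otimes_{\mathbb F}D$, with the diagonal action. Then $H_i(H;A)=\operatorname{Tor}^{\mathbb FH}_i(D,D)$ vanishes for $i>0$. By duality,
$$H^i(H;A)=0\qquad(i<d).\tag{2.2.2}$$

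Let $T$ exchange the two factors of $A$, and put $N=1+T$. Then $N^2=0$. Write $Z=\ker N$ and $I=\operatorname{im}N$. The map $a\mapsto a\otimes a+I$ is an isomorphism $D\to Z/I$ of $\mathbb FH$-modules, as one checks on an $\mathbb F$-basis. We obtain exact sequences
$$0\to Z\to A\to I\to0,\qquad 0\to I\to Z\to D\to0 .$$

*First, $H^j(H;Z)=0$.* By (2.2.2), $H^0(H;Z)=0$. Suppose $H^i(H;Z)=0$ with $i<j$. The second sequence and the minimality of $j$ give $H^i(H;I)=0$. The first sequence and (2.2.2) then give $H^{i+1}(H;Z)=0$.

*Second, $H^j(H;Z)\to H^j(H;D)$ is onto.* Let $C_*$ be the mod 2 chain complex of the barycentric subdivision of the universal cover. Steenrod's higher diagonals [St] are equivariant maps $\Delta_i:C_*\to C_*\otimes C_*$ of degree $i$ such that
$$\partial\Delta_i+\Delta_i\partial=(1+T)\Delta_{i-1},\qquad\Delta_{-1}=0.$$
They satisfy $\Delta_j\sigma=\sigma\otimes\sigma$ for every $j$-simplex $\sigma$.

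Let $u:C_j\to D$ be an equivariant cocycle. The $A$-valued cochains $c_i=(u\otimes u)\Delta_i$ have degree $2j-i$, and their coboundaries are $\mathrm dc_i=Nc_{i-1}$.

Put $a_{-1}=0$. For $0\le i<j$ choose successively cochains $a_i$ with
$$\mathrm da_i=c_i+Na_{i-1}.$$
This is possible by (2.2.2): the right side has degree less than $d$, and it is a cocycle because $N^2=0$.

For the same reason $c_j+Na_{j-1}$ is a cocycle. Since $c_j(\sigma)=u(\sigma)\otimes u(\sigma)$, this cocycle takes values in $Z$ and maps to $u$. This proves surjectivity.

The two statements give $H^j(H;D)=0$, a contradiction. □

### 2.3 Full subcomplexes

Let $M=D\otimes_{\mathbb FG}\mathbb FW$. It is a right $\mathbb FW$-module and a left $D$-vector space of dimension $2^{\#S}$. For $\sigma\in X$ put $y_\sigma=\prod_{s\in\sigma}(1+s)$.

For a full subcomplex $K\subset X$, consider the chain complex
$$C_j(K)=\bigoplus_{\sigma\in K,\ \#\sigma=j}My_\sigma ,$$
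whose differential is the sum of the inclusions $My_\sigma\subset My_{\sigma-s}$. Denote its homology by $\mathcal H_j(K)$, and put
$$b_j(K)=2^{-\#S}\dim_D\mathcal H_j(K).$$

The finite group $W_\sigma$ generated by $\sigma$ injects into $W/G$. So $M$ is free over $\mathbb FW_\sigma$, and $\dim My_\sigma=2^{\#S-\#\sigma}$. It follows that
$$\sum_j(-1)^jb_j(K)=f_K(-1/2).$$

**Proposition 2.3.1.** *If $K$ is a $\mathrm{GHS}^{d-1}$, then $b_j(K)=0$ for $j\ne d/2$. If $d=2k$, then $b_k(K)=4^{-k}\gamma_k(K)$.*

*Proof:* The Davis complex $\Sigma_K$ is a contractible cube complex on which the Coxeter group $W_K$ acts [D]. It has one orbit of cubes $[\sigma]$ for each $\sigma\in K$, with stabilizer $W_\sigma$, and
$$\partial[\sigma]=\sum_{s\in\sigma}(1+s)[\sigma-s].$$
Thus $a\otimes[\sigma]\mapsto ay_\sigma$ identifies $M\otimes_{\mathbb FW_K}C_*(\Sigma_K;\mathbb F)$ with $C_*(K)$.

The group $G_K=G\cap W_K$ acts freely and cocompactly on $\Sigma_K$. Decomposing $M$ along the double cosets $G\backslash W/W_K$ expresses $\mathcal H_j(K)$ as a direct sum of groups $H_j(gG_Kg^{-1};D)$.

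Since $K$ is a GHS, $\Sigma_K/G_K$ is a closed aspherical $\mathbb F$-homology $d$-manifold [D, Chapter 10]. Theorem 2.2.1 gives the first claim. The second follows from $f_K(-1/2)=(-1/4)^k\gamma_k(K)$. □

In particular, the Charney–Davis inequality [CD] holds for flag GHS. Together with (1.1.2), it gives $\tau(\sigma)\ge0$ for every face of a flag GHS.

Let $w$ be a vertex of $K$, with link $K^w$ in $K$. The quotient $C_*(K)/C_*(K-w)$ is $C_*(K^w)y_w$, shifted by one degree.

Let $M'\subset M$ be spanned by the elements of $W$ in which $w$ occurs an even number of times. Then $M=M'\oplus M'w$. The three spaces $M'$, $M'w$ and $My_w$ are isomorphic as modules over the Coxeter group of $K^w$, which commutes with $w$. Hence the homology of $C_*(K^w)y_w$ has half the dimension of $\mathcal H_*(K^w)$. Denoting it by $\frac12\mathcal H_*(K^w)$, we get an exact sequence
$$\mathcal H_{j+1}(K)\to\tfrac12\mathcal H_j(K^w)\to\mathcal H_j(K-w)\to\mathcal H_j(K)\to\tfrac12\mathcal H_{j-1}(K^w)\to\cdots\tag{2.3.2}$$

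If $K$ is the cone $w*K^w$, then $C_*(K)$ is the mapping cone of the inclusion $C_*(K^w)y_w\subset C_*(K^w)$. Since $M/My_w\cong My_w$, this gives
$$b_j(w*K^w)=\tfrac12b_j(K^w).\tag{2.3.3}$$

**Lemma 2.3.4.** *Let $Y\subset X$ be a full subcomplex which is a $\mathrm{GHS}^{d-1}$, and let $T$ be a set of its vertices.*

1. *$b_j(Y-T)=0$ for $j>d/2$.*
2. *If $d=2k$, then $b_k(Y-T)\le b_k(Y)$.*
3. *If $d=2k+1$, then $b_k(Y-T)\le\frac12\sum_{w\in T}b_k(Y^w)$.*

*Proof:* Remove the vertices of $T$ one at a time. At each step (2.3.2) gives
$$b_j(K-w)\le b_j(K)+\tfrac12b_j(K^w),$$
where $K^w$ is full in the $\mathrm{GHS}^{d-2}$ $Y^w$.

Part (1) follows from Proposition 2.3.1 by induction on $d$. Part (2) follows by applying (1) to $Y^w$. Part (3) follows from $b_k(Y)=0$ by applying (2) to $Y^w$. □

### 2.4 Inequalities for links

Let $X$ be a flag $\mathrm{GHS}^{d-1}$. Fix a vertex $v$ and put $U=U_v$. In the sums below, $w$, $e$ and $\rho$ range over the vertices, edges and triangles of $U$, respectively.

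**Lemma 2.4.1.**

1. *If $d$ is odd, then $\tau(v)\le\sum_w\tau(w)$.*
2. *If $d$ is even, then $\tau(\emptyset)\le\sum_e\tau(e)$.*
3. *If $d\ge3$ is odd, then $\sum_w\tau(w)-\tau(v)\le\sum_\rho\tau(\rho)$.*

*Proof:* Order the vertices of $U$ and remove them from $X$ in this order. What remains is the cone $v*\mathrm{Lk}_v$, to which (2.3.3) applies. At the moment $w$ is removed, its link is $K^w=\mathrm{Lk}_w-T_w$, where $T_w$ is the set of its earlier neighbours in $U$.

(1) Apply Lemma 2.3.4(3) to the vertex set of $U$, and use Proposition 2.3.1.

(2) Let $d=2k$. By (2.3.2) and Lemma 2.3.4(3), removing $w$ lowers $b_k$ by at most
$$\tfrac12b_{k-1}(\mathrm{Lk}_w-T_w)\le\tfrac14\sum_{z\in T_w}b_{k-1}(\mathrm{Lk}_{wz}).$$
The final value of $b_k$ is $\frac12b_k(\mathrm{Lk}_v)=0$. Sum over $w$ and multiply by $4^k$.

(3) Let $d=2k+1$, and put $\varepsilon=b_k-b_{k-1}$. Since $b_{k+1}(K)=0$ for all full $K$, sequence (2.3.2) shows that removing $w$ changes $b_k$ by at least $\frac12\varepsilon(K^w)$. As $b_k(X)=0$, summing over $w$ gives
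$$b_k(\mathrm{Lk}_v)\ge\sum_w\varepsilon(\mathrm{Lk}_w-T_w).\tag{2.4.2}$$

Now remove the vertices $z\in T_w$ from $\mathrm{Lk}_w$, in the same order. For the current complex $L$, Lemma 2.3.4(1) gives an exact sequence
$$0\to\mathcal H_k(L-z)\to\mathcal H_k(L)\to\tfrac12\mathcal H_{k-1}(L^z)\to\mathcal H_{k-1}(L-z)\to\mathcal H_{k-1}(L).$$
Hence $\varepsilon(L-z)\ge\varepsilon(L)-\frac12b_{k-1}(L^z)$. By Lemma 2.3.4(3),
$$b_{k-1}(L^z)\le\tfrac12\sum_{z'}b_{k-1}(\mathrm{Lk}_{wzz'}),$$
where $z'$ runs over the earlier neighbours of $z$ in $T_w$. Since $\varepsilon(\mathrm{Lk}_w)=4^{-k}\tau(w)$, we obtain
$$4^k\varepsilon(\mathrm{Lk}_w-T_w)\ge\tau(w)-\sum_{\rho:\ \max\rho=w}\tau(\rho).$$
Substitute this into (2.4.2). □

**Theorem 2.4.3.** *Let $X$ be a flag $\mathrm{GHS}^{d-1}$ and let $v$ be any vertex.*

1. *If $d$ is even, then $\tau(\emptyset)+\tau(v)\le\sum_w\tau(w)$.*
2. *If $d\ge3$ is odd, then $\tau(\emptyset)+\sum_w\tau(w)-2\tau(v)\le\sum_e\tau(e)$.*

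*Proof:* (1) Apply (1.1.2) to each $w$:
$$2\sum_w\tau(w)=2\sum_e\tau(e)+\sum_{z\in\mathrm{Lk}_v}\ \sum_{w\in U\cap\mathrm{Lk}_z}\tau(zw).$$
By Lemma 2.4.1(2), the first term on the right is at least $2\tau(\emptyset)$. By Lemma 2.4.1(1), applied in $\mathrm{Lk}_z$, the inner sum is at least $\tau(zv)$. Finally, $\sum_z\tau(zv)=2\tau(v)$ by (1.1.2).

(2) Put $\Theta=\sum_w\tau(w)$. Apply (1.1.2) to each $e$. Then use Lemma 2.4.1(3) in $X$ and Lemma 2.4.1(2) in each $\mathrm{Lk}_z$:
$$2\sum_e\tau(e)=3\sum_\rho\tau(\rho)+\sum_{z\in\mathrm{Lk}_v}\ \sum_{e\subset U\cap\mathrm{Lk}_z}\tau(z\cup e)\ \ge\ 3(\Theta-\tau(v))+\sum_{z\in\mathrm{Lk}_v}\tau(z).$$
By (1.1.2), the last sum equals $2\tau(\emptyset)-\Theta-\tau(v)$. □

**Corollary 2.4.4.** *Let $X$ be a flag $\mathrm{GHS}^{2k-1}$, and let $v$ maximize $\gamma_{k-1}(\mathrm{Lk}_v)$. Then*
$$\gamma_k(X)\le\delta_v\,\gamma_{k-1}(\mathrm{Lk}_v).$$

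*Proof:* The sum in Theorem 2.4.3(1) has $\delta_v+1$ terms, each at most $\tau(v)$. □

*Remark 2.4.5.* In dimension five this gives $\gamma_3\le\delta_v\lfloor(\gamma_1-\delta_v)^2/4\rfloor$. So $\gamma_3$ is at most the number of triangles in the balanced complete tripartite graph on $\gamma_1$ vertices.

## 3. The upper bound

### 3.1 The Theorem

**Theorem 3.1.1.** *Let $X$ be a flag complex with $n$ vertices.*

1. *If $X$ is a $\mathrm{GHS}^6$, then $\gamma_2\le\gamma_1^2/3$. Equivalently,*
$$f_1\le\left\lfloor\frac{(n-2)(n+7)}{3}\right\rfloor .$$
2. *If $X$ is a homology $7$-manifold, then $\gamma_2\le3\gamma_1^2/8$. Equivalently,*
$$f_1\le\left\lfloor\frac{3n^2}{8}\right\rfloor+n .$$

*The bounds are attained for all $n\ge14$ and all $n\ge16$, respectively.*

The γ-polynomial is multiplicative under joins. It equals $1+\beta u$ for a $(\beta+4)$-gon and $1$ for $S^0$. So the bounds are attained by the suspended join of three polygons and by the join of four polygons, with lengths as equal as possible.

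By Corollary 1.2.3, part (2) follows from part (1). We prove part (1) next.

### 3.2 Dimension six

**Lemma 3.2.1.** *Let $Y$ be a flag $\mathrm{GHS}^5$, and put $g=\gamma_1(Y)$. Suppose that $b,t\ge0$ satisfy $\gamma_3(Y)=b^2t$ and $2b+t\le g$. Then for every $\delta\ge0$,*
$$P(Y)+\delta^2+2\delta t\ge(g+\delta)^2/3 .$$

*Proof:* Since (T) holds in dimension five, Lemma 1.3.2(2) applies to $Y$. Let $B$ and $y\le g/3$ be as in that lemma.

We claim that $y\le t$. The function $\varphi(s)=s(g-s)^2/4$ is strictly increasing on $[0,g/3]$. If $t<y$, then
$$\gamma_3(Y)=b^2t\le\varphi(t)<\varphi(y)=B^2y\le\gamma_3(Y),$$
which is impossible. Therefore
$$P(Y)+\delta^2+2\delta t\ge2B^2+(y+\delta)^2\ge(2B+y+\delta)^2/3=(g+\delta)^2/3 .\qquad□$$

*Proof of Theorem 3.1.1(1):* Suppose that $P(X)<\gamma_1^2/3$.

*Step 1: the top coefficient is large.* Corollary 1.2.3 and (T) in dimension five give $P(X)\ge0$, so $\gamma_1>0$. By Lemma 1.3.2(1),
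$$\gamma_3(X)\ge(\gamma_1/3)^3>0 .\tag{3.2.2}$$

Let $E$ be the maximum of $\tau(e)=\gamma_2(\mathrm{Lk}_e)$ over all edges of $X$. By (1.1.2), some vertex link has $\gamma_3>0$. Corollary 2.4.4, applied to that link, shows that $E>0$. Put
$$b=\sqrt E,\qquad t_w=\gamma_3(\mathrm{Lk}_w)/E\ge0,\qquad c_w=\delta_w+t_w .$$

*Step 2: choosing a vertex.* Let $e=v_0v_1$ be an edge with $\tau(e)=E$. Inequality (T) in dimension four gives $\gamma_1(\mathrm{Lk}_e)\ge2b$. Apply Corollary 2.4.4 to $\mathrm{Lk}_{v_0}$ and its vertex $v_1$:
$$t_{v_0}\le\gamma_1(\mathrm{Lk}_{v_0})-\gamma_1(\mathrm{Lk}_e)\le\gamma_1(\mathrm{Lk}_{v_0})-2b .$$
Thus $c_{v_0}\le\gamma_1-2b$.

Now let $v$ minimize $c_v$. Write $\delta=\delta_v$, $t=t_v$ and $c=c_v=\delta+t$. Then
$$0\le c\le\gamma_1-2b .\tag{3.2.3}$$
By (3.2.2), (3.2.3) and the inequality of arithmetic and geometric means,
$$\gamma_3(X)\ge b^2(\gamma_1-2b)\ge Ec .$$

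*Step 3: $U_v$ has many edges.* Divide the inequality of Theorem 2.4.3(2) by $E$. Since $U_v$ has $\delta+J_v$ edges, we get
$$c+\sum_{w\in U_v}t_w-2t\le\delta+J_v .$$
Hence $J_v\ge\sum_{w\in U_v}t_w-t$. By the choice of $v$,
$$J_v+\sum_{w\in U_v}(\delta_w-\delta)\ \ge\ \sum_{w\in U_v}(c_w-\delta)-t\ \ge\ (\delta+1)t-t=\delta t .$$
Proposition 1.2.2 now gives
$$P(X)\ge P(\mathrm{Lk}_v)+\delta^2+2\delta t .$$

*Step 4: conclusion.* We have $\gamma_3(\mathrm{Lk}_v)=b^2t$. By (3.2.3), $2b+t\le\gamma_1-\delta=\gamma_1(\mathrm{Lk}_v)$. So Lemma 3.2.1 applies to $\mathrm{Lk}_v$ and yields $P(X)\ge\gamma_1^2/3$. This contradicts our assumption. □

### 3.3 Extremal complexes

**Theorem 3.3.1.** *Let $X$ be a flag homology $7$-manifold with $n\ge20$ vertices and $\lfloor3n^2/8\rfloor+n$ edges. Then $X$ is the join of four polygons whose lengths differ by at most one.*

*Proof:* Let $\mu_m(N)$ be the least sum of squares of $m$ nonnegative integers with sum $N$. It is attained only when the integers differ by at most one. For $m\le4$ we have $\mu_m(N)<N^2/m+2$. Both $\mu_m(\gamma_1)$ and $P$ are congruent to $\gamma_1$ modulo two. So, for $m\le 4$, inequality (T) is equivalent to $P\ge\mu_m(\gamma_1)$.

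We prove the following by induction on $m\le4$: a flag homology $(2m-1)$-manifold with $\gamma_1\ge m$ and $P=\mu_m(\gamma_1)$ is a join of $m$ polygons of lengths as equal as possible. The case $m=1$ is trivial.

Let $m\ge2$ and let $v$ minimize $\delta=\delta_v$. Put $g=\gamma_1-\delta$. In Proposition 1.2.2 we have
$$P(\mathrm{Lk}_v)+\delta^2\ge\mu_{m-1}(g)+\delta^2\ge\mu_m(\gamma_1).$$
Equality forces $\delta\ge1$, $g\ge m-1$ and $J_v=0$. It also forces all vertices of $U=U_v$ to have the same degree $a$ in $X$ as $v$.

So $U$ is a tree, and the link of each of its edges lies in $\mathrm{Lk}_v$. For each $z\in\mathrm{Lk}_v$, Lemma 1.2.1 shows that $U\cap\mathrm{Lk}_z$ is a nonempty subtree. Writing $|\cdot|$ for the number of vertices, we find
$$\sum_{e\subset U}|\mathrm{Lk}_e|=\sum_{z\in\mathrm{Lk}_v}\big(|U\cap\mathrm{Lk}_z|-1\big)=(\delta+1)a-2\delta-a=\delta(a-2).$$
There are $\delta$ terms on the left, each at most $a-2$. Hence all of them equal $a-2$. By Lemma 1.2.1, $\mathrm{Lk}_w$ is then the suspension of $\mathrm{Lk}_e$ whenever $w\in e\subset U$.

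Two neighbours of $w$ in $U$ are non-adjacent, so they are the poles of this suspension. Thus $U$ is a path, and all its edges have the same link $Y$.

At each end of the path the remaining pole lies in $\mathrm{Lk}_v-Y$. These two poles are distinct. Otherwise that vertex would be adjacent to all of $U$, by connectedness of $U\cap\mathrm{Lk}_z$, and would lie in $Y$. They are therefore the two vertices of $\mathrm{Lk}_v-Y$.

It follows that every vertex outside $Y$ is adjacent to all of $Y$. So $X$ is the join of $Y$ with the link of a facet of $Y$, which is a $(\delta+4)$-gon. Then $\gamma_1(Y)=g$ and $P(Y)=P(X)-\delta^2=\mu_{m-1}(g)$, and the induction applies to $Y$. □

*Remark 3.3.2.* Proposition 1.2.2 and Theorem 2.4.3 hold in every dimension. The restriction on the dimension comes from Lemma 1.3.2, which bounds the top coefficient from below in terms of $\gamma_1$ and $\gamma_2$. For larger $m$, part (2) of that lemma would become the inequality
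$$\gamma_m\ge B^{m-1}y,\qquad\text{where } \gamma_1=(m-1)B+y,\quad P=(m-1)B^2+y^2,\quad y\le B .$$
For clique counts of graphs this is a case of Reiher's clique density theorem [R]. We do not know whether it holds for γ-polynomials.
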